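\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\id}{\operatorname{id}}

\title{Stable classification of real homogeneous singularities\\ up to the arc-analytic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

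\begin{document}
\maketitle

\begin{abstract}
We classify the real homogeneous polynomials with an isolated singularity, of any degree $d\ge3$ and in any number of variables, up to stable arc-analytic equivalence. Here \emph{stable} means after a Thom--Sebastiani sum with a common non-acyclic form of degree $d$ and an odd power of one more variable. The complete invariant is the mod $2$ chain complex of the real Milnor fibre, together with its antipodal involution when $d$ is even.

We show that this complex can be read from the motivic zeta function of J.-B. Campesato. This gives a stable converse to the invariance of the zeta function: two such polynomials with the same zeta function are stably arc-analytically equivalent. Without stabilization, the classification is algorithmically unsolvable in seven or more variables.
\end{abstract}

\tableofcontents

\section{Introduction}
T.-C. Kuo \cite{Kuo85} proposed the blow-analytic equivalence as a real substitute for the topological equivalence of complex singularities. To tell its classes apart, S. Koike and A. Parusi\'nski \cite{KP03} adapted the motivic zeta functions of J. Denef and F. Loeser \cite{DL98} to real germs. G. Fichou \cite{Fic05} refined their construction for Nash germs by means of the virtual Poincar\'e polynomial \cite{MP03}.

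J.-B. Campesato \cite{Cam17} then recast Fichou's blow-Nash equivalence as the arc-analytic equivalence. He attached to a Nash germ $f$ a finer zeta function $Z_f$, which is an invariant of this relation. It satisfies a convolution formula for the sum $f\oplus g(x,y)=f(x)+g(y)$.

These invariants prove that germs are different. Much less is known about the opposite question, namely whether germs with the same invariants are equivalent. Complete classifications have been published for germs in two variables \cite{KP10}, for simple singularities \cite{Fic08} and for Brieskorn polynomials \cite{KP03,Fic05,Cam18}. For convenient non-degenerate weighted homogeneous polynomials, the zeta function determines the weights \cite{FF16,Cam16}. The classification of weighted homogeneous polynomials with given weights is raised as a problem in \cite{Cam18}.

In this paper we treat the case of equal weights in all dimensions. Let $f$ and $g$ be homogeneous of degree $d$ in $n$ variables, with isolated singularities, and let $p$ be an odd integer which does not divide $d$. Our main result, Theorem \ref{thm:main}, shows that
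$$Z_f=Z_g\quad\Longrightarrow\quad f\oplus h\oplus z^p\ \text{ and }\ g\oplus h\oplus z^p\ \text{ are arc-analytically equivalent}$$
for some homogeneous $h$ of degree $d$ which has an isolated singularity and whose Milnor fibre is not acyclic mod $2$. It also describes this stable equivalence exactly. Such an $h$ exists if and only if the Milnor fibres $\{f=-1\}$ and $\{g=-1\}$ have quasi-isomorphic reduced chain complexes mod $2$, equivariantly for the real $d$-th roots of unity. Hence the fundamental group, the odd torsion and the Steenrod operations of the Milnor fibre are all forgotten, and what remains is seen by the zeta function. One may compare with the classification of complex singularities of high dimension by their Seifert forms \cite{Dur74}.

The classification is a stable one, and we do not treat unequal weights. Some weakening of the problem is unavoidable: by an argument going back to A. Markov \cite{Mar58} and used for real hypersurfaces by A. Nabutovsky \cite{Nab89}, no algorithm decides the arc-analytic equivalence of homogeneous polynomials in seven variables (Proposition \ref{prop:undec}).

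The usual way to prove that two homogeneous polynomials are equivalent is to deform one into the other, which keeps the isotopy type of the projective hypersurface. We need equivalences which change its topology. Section \ref{sect:blow} provides them: once $z^p$ is added, it is enough that the two hypersurfaces become isotopic after some blowings-up. The proof uses, on one part of a resolution space, a perturbation of the odd power taken from \cite[p.~2095]{KP03}.

We then show that these blow-isotopies can change the attaching maps of the Milnor fibre by any stable map which vanishes on mod $2$ chains. The key point, Lemma \ref{lem:kill}, is a relative of the theorem of D. Kahn and S. Priddy \cite{KaP72}. The topological flexibility of real blowings-up is familiar from the work of R. Benedetti and A. Marin \cite{BM92} and of G. Mikhalkin \cite{Mik97}, and from the real flops of B. Totaro \cite{Tot02}.

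Finally, we use these changes to reach a normal form, we recover the chain complex from the zeta function by the convolution formula, and we deduce the classification.

\section{Geometric framework}
\begin{defn}[{\cite[Definition 7.5]{Cam17}}]
Two germs $f,g:(\R^n,0)\to(\R,0)$ are \emph{arc-analytically equivalent} if $f=g\circ\phi$ for a semialgebraic homeomorphism germ $\phi$ which maps analytic arcs to analytic arcs and whose Jacobian determinant is bounded away from $0$ where it is defined.
\end{defn}

We also apply this definition to some semialgebraic germs which are not Nash. All the homeomorphisms that we construct have inverses with the same properties.

\begin{notation}
We fix $d\ge3$. The group $G=\{\lambda\in\R,\,\lambda^d=1\}$ acts on $\R^n$ by multiplication, and $\Lambda=\F[G]$. A \emph{$G$-complex} is a finite free $G$-CW complex. Homology has coefficients in $\F$.

A \emph{form} is a homogeneous polynomial $f$ of degree $d$ whose gradient does not vanish on $\R^n\setminus\{0\}$. We set
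$$V_f=\{f=0\}\subset\PP^{n-1}=\PP^{n-1}(\R),\qquad K_f=\{f\le0\}\cap S^{n-1}.$$
The interior of $K_f$ is $G$-diffeomorphic to the Milnor fibre $\{f=-1\}$. We denote by $\CC(f)$ the reduced chain complex of $K_f$, seen in the derived category of $\Lambda$. It is $\F$ in degree $-1$ if $K_f$ is empty. We say that $f$ is \emph{acyclic} if $\CC(f)\simeq0$. This never happens for $d$ even, since $\chi(K_f)$ is then even.
\end{notation}

\begin{lemma}\label{lem:join}
Let $f$ be a form and let $\psi$ be a polynomial on $\R^m$. Then $\{f\oplus\psi<0\}$ is homotopy equivalent to the join $\{f<0\}*\{\psi<0\}$. If $h$ is a form, then $K_{f\oplus h}$ is $G$-homotopy equivalent to $K_f*K_h$.
\end{lemma}
\begin{proof}
Put $U=\{f<0\}$ and $U'=\{\psi<0\}$. The set $\{f\oplus\psi<0\}$ lies in $(U\times\R^m)\cup(\R^n\times U')$, which is a model of the join. The inclusion is an equality over $U\times U'$. It is a homotopy equivalence over $U\times\R^m$, by dilating $x$, and over $\R^n\times U'$, by contracting $x$. So it is a homotopy equivalence. For $\psi=h$ it is an equivariant map of free $G$-spaces.
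\end{proof}

\begin{defn}
A \emph{region} is a set $P=\{\varphi\le0\}\subset S^{N-1}$, where $\varphi$ is smooth and $G$-invariant and $0$ is a regular value. It is a \emph{thickening} of a $G$-complex $K$ if it is $G$-homotopy equivalent to $K$, if $P$ and $\partial P$ are simply connected, and if $N\ge\max(7,2\dim K+3)$.
\end{defn}

The following is the classical uniqueness of stable thickenings, see \cite{Wal66}.

\begin{lemma}\label{lem:thick}
Two thickenings of $K$ in $S^{N-1}$ are ambient isotopic, equivariantly.
\end{lemma}
\begin{proof}
We work in $S^{N-1}/G$. By general position, $K/G$ embeds as a deformation retract in the interior of each of the two thickenings. The two embeddings are homotopic, because any two $G$-maps $K\to S^{N-1}$ are $G$-homotopic. By general position they are ambient isotopic, so we may assume that they coincide. Each thickening is then the union of a small regular neighbourhood of $K/G$ and of an $h$-cobordism with fundamental group $G$. This cobordism is a product, since $\operatorname{Wh}(G)=0$.
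\end{proof}

\begin{rem}\label{rem:pos}
For a region $P=\{\varphi\le0\}$, let $P[l]=\{(\theta,v)\in P\times\R^l,\ \varphi(\theta)+|v|^2\le0\}$. This manifold is homeomorphic to $P\times D^l$, and the projection $\partial P[l]\to P$ is $(l-1)$-connected by general position. If $d$ is even, $K_{f\oplus|v|^d}$ is $G$-homeomorphic to $K_f[l]$.
\end{rem}

\begin{lemma}\label{lem:forms}
If $d$ is even, every $G$-complex is $G$-homotopy equivalent to $K_h$ for some form $h$.
\end{lemma}
\begin{proof}
Take a region in some $S^{m-1}$ with the given $G$-homotopy type. By approximation we may assume that it is defined by a homogeneous polynomial $\varphi$ of degree $2e$. Multiplying by $|x|^2$ if necessary, we assume that $e$ is odd. The Veronese map $\iota$ of degree $e$, normalized so that $|\iota(x)|=|x|^e$, embeds $S^{m-1}$ equivariantly in a larger sphere. Its image is cut out by quadratic forms $q_i$ whose differentials span the conormal bundle, and $\varphi=Q\circ\iota$ for a quadratic form $Q$. Put
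$$h(v)=\Big(\rho\sum_i q_i(v)^2+Q(v)|v|^2\Big)|v|^{d-4}.$$
As $\rho\to\infty$, the set $K_h$ lies within distance $O(\rho^{-1/2})$ of the image of $\iota$. After the normal coordinates are dilated by $\rho^{1/2}$, the function $h$ converges in the $C^1$ sense on compact sets to the sum of $\varphi$ and a positive definite quadratic form in these coordinates. So a large $\rho$ is suitable.
\end{proof}

Assume now that $d$ is odd, so that $G$ is trivial. We view $\R^{N-1}$ both as an affine chart of $\PP^{N-1}$ and as $S^{N-1}\setminus\{\infty\}$. A region $P$ is \emph{flat} if, near $\infty$, it coincides with a fixed half-space $\{y_0\le0\}$. There is then a smooth section $\varphi_P$ of $\OO(d)$ on $\PP^{N-1}$ which is transverse to zero, defines $P$ in the affine chart, and is a positive multiple of $y_0|\cdot|^{d-1}$ near the hyperplane at infinity. Its zero set is the connected sum $\PP^{N-2}\#\partial P$.

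\begin{lemma}\label{lem:odd}
Let $d$ be odd and $k,l\ge3$. For $v\in\R^l$ and $v'\in\R^k$, put
$$h_{k,l}=\big(y_0^3-y_0y_1^2+(y_0+2y_1)|v|^2+(y_0-2y_1)|v'|^2\big)\,|(y_0,y_1,v,v')|^{d-3}.$$
This is a non-acyclic form. For every form $f$, the section $f\oplus h_{k,l}$ can be deformed, through sections transverse to zero, into $\varphi_P$ for a flat region $P$ such that $P\simeq\Sigma^{k+1}K_f$ and $\partial P$ is simply connected.
\end{lemma}
\begin{proof}
On the hyperplane $y_1=0$ we have $h_{k,l}=y_0|(y_0,v,v')|^{d-1}$. Let $\psi$ be the restriction of $h_{k,l}$ to $y_1=1$. It is negative for $y_0\le-2$ and positive for $y_0\ge2$. In between, after rescaling $v$ and $v'$, it is a positive multiple of $y_0^3-y_0+|v|^2-|v'|^2$. Hence $h_{k,l}$ is a form, and
$$\{\psi<0\}\simeq S^k,\qquad\{\psi>0\}\simeq S^l,\qquad\{\psi=0\}\simeq S^k\vee S^l.$$
Cutting along $y_1=0$, we find $K_{h_{k,l}}\simeq S^k\vee S^l$.

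On $y_1=0$, the segment from $f\oplus h_{k,l}$ to $y_0|(x,y_0,v,v')|^{d-1}$ consists of forms. Indeed the derivative in $y_0$ is positive, except at the first endpoint when $(y_0,v,v')=0$, and there $\mathrm df\ne0$. So an isotopy of $\PP^{N-1}$ preserving this hyperplane brings $f\oplus h_{k,l}$ to some $\varphi_P$. By Lemma \ref{lem:join}, $P\simeq K_f*S^k$.

The manifold $\partial P\setminus\{\infty\}$ is diffeomorphic to $\{f\oplus\psi=0\}$. Cover the latter by the two open sets $U_\pm\cong\{f=\mp1\}\times\{\pm\psi>0\}$ and by the part $U_0$ lying over a tubular neighbourhood of $\{\psi=0\}$. Contracting $x$ shows that $U_0\simeq\{\psi=0\}$. The inclusions $U_0\cap U_\pm\subset U_\pm$ are bijective on $\pi_0$ and on $\pi_1$. By van Kampen's theorem, $\partial P$ is simply connected.
\end{proof}

\section{Blow-isotopies}\label{sect:blow}
\subsection{A triviality criterion}
Let $\nu:M\to\R^n$ be the map induced on real points by a projective birational morphism from a smooth variety, which is an isomorphism outside the origin. Assume that $E=\nu^{-1}(0)$ is a divisor with simple normal crossings, and let $\mathcal L$ be an invertible ideal which is locally generated by a monomial $\mu$ with zero set $E$. A vector field is \emph{logarithmic} if it is tangent to the components of $E$.

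\begin{defn}
A function $F$ defined near $E$ is \emph{admissible} if locally $F=\mu s$, where $s$ is smooth and $0$ is a regular value of $s$ on every stratum of $E$.
\end{defn}

This condition depends only on $s_{|E}$. It means that at each zero of $s$ on $E$ we have $\xi s\neq0$ for some logarithmic field $\xi$. The following lemma is a version of the triviality theorems of \cite{Kuo85,Fic05}.

\begin{lemma}\label{lem:triv}
If two admissible Nash functions $F_0,F_1$ are joined by a path of admissible functions, then the germs which they induce on $(\R^n,0)$ are arc-analytically equivalent.
\end{lemma}
\begin{proof}
Admissibility is an open condition on $s$ in the $C^1$ topology, and $\mathcal L$ is generated by finitely many regular functions. By polynomial approximation we reduce to the case where the path is $F_\lambda=(1-\lambda)F_0+\lambda F_1$.

Let $\xi_1,\xi_2,\dots$ be finitely many regular fields generating the logarithmic ones. At each point of $E$, one of the $\xi_iF_\lambda$ generates $\mathcal L$. This is the definition where $s=0$. Where $s\ne0$, it follows by using $x_1\partial/\partial x_1$, with $x_1$ an equation of a component of $E$. Therefore
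$$-(F_1-F_0)\frac{\sum_i(\xi_iF_\lambda)\,\xi_i}{\sum_i(\xi_iF_\lambda)^2}$$
is an analytic logarithmic field near $E\times[0,1]$. Its flow gives an analytic automorphism $\Phi$ of the germ $(M,E)$ with $F_1\circ\Phi=F_0$, which preserves each component of $E$.

On a compact Nash manifold, analytic solutions of Nash equations can be approximated by Nash solutions \cite{CRS95}. We apply this on $\{(m,t),\ |\nu(m)|^2+t^2=\varepsilon\}$ and restrict to $t>0$. So we may assume that $\Phi$ is Nash. It still preserves the components of $E$, because it is $C^1$-close to the former map and sends the normal crossing set $F_0^{-1}(0)$ to $F_1^{-1}(0)$.

The semialgebraic homeomorphism $\nu\circ\Phi\circ\nu^{-1}$ and its inverse are arc-analytic, since analytic arcs lift to $M$. The Jacobian of $\nu$ is a unit times a monomial in the components of $E$. Hence the Jacobian of $\nu\circ\Phi\circ\nu^{-1}$ is bounded above and away from $0$.
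\end{proof}

\begin{rem}\label{rem:semi}
Take for $\nu$ the blowing-up of the origin. We find that a Nash germ whose initial part is a form $f$ is arc-analytically equivalent to $f$. So our classification applies to all such germs.
\end{rem}

\subsection{From blow-isotopies to arc-analytic equivalences}
A section of a line bundle is \emph{regular} if it is transverse to zero. Two regular sections are \emph{isotopic} if they are joined by a path of regular sections.

\begin{defn}
A \emph{centre} on a closed manifold $\Sigma$ is a family of smooth maps $y^1,\dots,y^j:\Sigma\to\R^a$ such that $0$ is a regular value of $(y^i)_{i\in I}$ for every $I\subset\{1,\dots,j\}$. We write $C_i=\{y^i=0\}$ and $C=\bigcup C_i$. The blowing-up of the centre is
$$\tilde\Sigma=\{(\theta,\ell_1,\dots,\ell_j)\in\Sigma\times(\PP^{a-1})^j,\ y^i(\theta)\in\ell_i\}.$$
We stratify $\Sigma$ by the $C_i$ and $\tilde\Sigma$ by their preimages, including the open strata.

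Two sections $\varphi_0,\varphi_1$ are \emph{blow-isotopic} if, for some centre,
\begin{enumerate}[label=(\arabic*),nosep]
\item they coincide near $C$ and are regular on all the strata of $\Sigma$;
\item their pull-backs are joined by a smooth path $\psi_\lambda$ of sections which are regular on all the strata of $\tilde\Sigma$.
\end{enumerate}
\end{defn}

An isotopy is a blow-isotopy with $C=\varnothing$. In general $\psi_\lambda$ does not descend to $\Sigma$, and the zero sets of $\varphi_0$ and $\varphi_1$ need not be homeomorphic.

\begin{thm}\label{thm:blow}
Let $f$ and $g$ be forms in $N$ variables which are joined, as sections of $\OO(d)$ on $\PP^{N-1}$, by a finite chain of blow-isotopies. Then $f\oplus z^p$ and $g\oplus z^p$ are arc-analytically equivalent for every odd $p\ge3$.
\end{thm}

The idea is to apply the isotopy $\psi_\lambda$ away from a thin horn around the cone over $C$, and to do nothing inside this horn. We place the boundary of the horn where $|x|$ has a $p$-th root on the resolution space. There, a term linear in $z$ makes the function monotone in $z$, so that any interpolation is allowed.

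\begin{proof}
\emph{Step 1. Reduction.} We view sections of $\OO(d)$ as homogeneous functions on $\R^N\setminus\{0\}$. The \emph{rational} sections $\varphi=Q(x)/|x|^{2e}$ are dense. For such a section we put
$$F_\varphi=z^p+\frac{Q(x)}{(|x|^2+z^{2p})^e}.$$
For a form we take $e=0$. We will prove the following claim. If $\varphi_0,\varphi_1$ are blow-isotopic with a rational centre $y^i=q^i(x)/|x|^{2e'}$, and if $\varphi_0',\varphi_1'$ are rational and close enough to them, then $F_{\varphi'_0}$ and $F_{\varphi'_1}$ are arc-analytically equivalent.

This suffices. The case $C=\varnothing$ shows that the class of $F_\varphi$ depends only on the isotopy class of $\varphi$. Moreover any centre can be approximated by a rational one, and the corresponding families $(C_i)$ are then ambient isotopic. Such an isotopy lifts to the blowings-up.

\emph{Step 2. The modification.} Let $I\subset\R[x]$ be the product of the ideals generated by the components of $q^1,\dots,q^j$. It is generated in a single degree $k$. The ideals
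$$J_1=(x,z^p),\qquad J_2=(x)^d+(z^p),\qquad J_3=I^p+J_1^{kp+1}$$
vanish only at the origin. Let $M'$ be the normalized blowing-up of their product. We resolve $M'$ and principalize $J_2$ by the functorial algorithms \cite[Theorems 3.35 and 3.36]{Kol07}. This gives $\nu:M\to\R^{N+1}$, and we put $\mathcal L=J_2\OO_M$. The functions $F_\varphi$ are regular on $M$ and belong to $\mathcal L$.

A derivation extends to the blowing-up of an ideal which it preserves, and to the normalization \cite{Sei66}. By functoriality, a vector field which is defined on an open subset of $M'$ and preserves $J_2$ lifts to $M$, see \cite[\S4]{GKK10}. The lift preserves $\mathcal L$, so it is logarithmic.

\emph{Step 3. Local description.} The function $\zeta=z^{2p}/(|x|^{2d}+z^{2p})$ is regular on $M$. Let $m\in E$ satisfy $\zeta(m)<1$. Then $J_2$ is generated at $m$ by a monomial in $x$. So $(x)$ is invertible at $m$, generated say by $r=x_1$. Hence $\theta=[x]\in\PP^{N-1}$ and $\omega=z^p/r^d$ are regular at $m$, and
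$$E=\{r=0\},\qquad J_1=(r),\qquad J_2=(r^d),\qquad J_3=r^{kp}\big(\mathcal I^p+(r)\big),$$
where $\mathcal I$ is the product of the ideals of the $C_i$. With $\Delta=\prod_i|y^i(\theta)|^2$, the function
$$\kappa=\frac{\Delta^p}{\Delta^p+|x|^2}\in[0,1]$$
is regular at $m$. Notice that
\begin{equation}\label{eq:inC}
\kappa(m)<1\ \Longrightarrow\ \theta(m)\in C.
\end{equation}

Suppose that $\kappa(m)>0$. Then $\mathcal I^p$ is invertible at $m$ and contains $r$. So $\mathcal I$ is invertible, generated by one of its generators $\delta$, and $\theta$ lifts to a map $\tilde\theta$ with values in $\tilde\PP^{N-1}$. Put $v=r/\delta^p$ and $z_1=z/\delta^d$. Near the image of $m$, the variety $M'$ is the normalization of
$$\tilde\PP^{N-1}\times\{(v,z_1,\omega),\ z_1^p=v^d\omega\}.$$
If moreover $\kappa(m)<1$, then $v(m)\ne0$. Since $p$ is odd, $t=z_1v^{-d/p}$ is then a Nash function near $m$, and $t^p=\omega$.

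By Step 2, the following vector fields are logarithmic near $m$.
\begin{enumerate}[label=(\Alph*),nosep]
\item The field $z\,\partial/\partial z$.
\item The algebraic fields in $\theta$ which are tangent to all the $C_i$, with $r$ and $z$ kept constant.
\item If $\kappa(m)>0$, the algebraic fields in $\tilde\theta$ which are tangent to the exceptional divisor, with $v,z_1,\omega$ kept constant.
\item If $0<\kappa(m)<1$, the field $\partial/\partial z_1$, with $\tilde\theta$ and $v$ kept constant.
\end{enumerate}

\emph{Step 4. A path of admissible functions.} Choose smooth functions $\tau,\chi:[0,1]\to[0,1]$. We ask that $\tau=0$ on $[0,\frac13]$ and $\tau=1$ on $[\frac23,1]$, and that $\chi$ be positive on $[\frac13,\frac23]$ with support in $(0,1)$. Put $\Psi_\lambda=\psi_{\lambda\tau(\kappa)}(\tilde\theta)$ where $\kappa>0$, and $\Psi_\lambda=\varphi_0$ where $\kappa<\frac13$. Consider the functions
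$$F_{\Psi,c}=z^p+\chi_0(\zeta)\Big(\Psi+c\,\chi(\kappa)\,z\,|x|^{d(p-1)/p}\Big),$$
where the pair $(\Psi,c)$ follows the path
$$(\varphi_0,0)\ \longrightarrow\ (\varphi_0,1)\ \longrightarrow\ (\Psi_1,1)\ \longrightarrow\ (\varphi_1,1)\ \longrightarrow\ (\varphi_1,0).$$
The second arrow is $(\Psi_\lambda,1)$ and the other three are segments. Along the path $|\Psi|\le\rho|x|^d$ for a constant $\rho$. Choose $\zeta_0<1$ such that $\zeta\ge\zeta_0$ implies $|z|^p\ge2\rho|x|^d$. The cut-off $\chi_0$ takes its values in $[0,1]$, equals $1$ near $[0,\zeta_0]$ and vanishes near $1$.

Let us check admissibility at $m\in E$. If $\zeta(m)\ge\zeta_0$, then $z^p$ generates $\mathcal L$ and $F_{\Psi,c}/z^p\ge\frac12$ at $m$. Otherwise $F_{\Psi,c}=r^ds$ with
$$s=\omega+\Psi/r^d+c\,\chi(\kappa)\,u(\theta)\,t,$$
where $u$ is a positive function. Assume that $s(m)=0$. One of the following cases applies.
\begin{itemize}[nosep]
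\item If $\omega(m)\neq0$, the field (A) gives $p\omega+c\chi ut\ne0$, since $t$ has the sign of $\omega$.
\item If $c=1$ and $\frac13\le\kappa(m)\le\frac23$, the field (D) gives a non-zero multiple of $pt^{p-1}+\chi u>0$.
\item If $\omega(m)=0$ and $\Psi$ equals $\varphi_0$ or $\varphi_1$ near $m$, a field (B) is suitable, since this section is regular on the stratum of $\theta(m)$. This covers the first and the last arrows. It covers the third one when $\kappa(m)>\frac23$. By \eqref{eq:inC}, it covers the second and third ones when $\kappa(m)<\frac13$.
\item If $\omega(m)=0$ and $\kappa(m)>\frac23$ on the second arrow, then $\Psi=\psi_\lambda$ near $m$ and a field (C) is suitable.
\end{itemize}

Finally, $F_{\varphi_i,0}$ is joined to $F_{\varphi'_i,0}$ by an admissible segment, because admissibility is an open condition. After division by a generator of $\mathcal L$, the functions $F_{\varphi'_i,0}$ and $F_{\varphi'_i}$ agree on $E\cap\{\zeta\le\zeta_0\}$, since $z^{2p}/|x|^2$ vanishes there. They have the same sign on the rest of $E$. So the segment between them is admissible too, and the claim follows from Lemma \ref{lem:triv}.
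\end{proof}

\subsection{A construction of blow-isotopies}
Let $S$ and $D$ be the unit sphere and the unit ball of $\R^q\times\R\times(\R^a)^j$. We let $G$ act by multiplication on $\R^q$ and trivially on the other factors. The $j$ projections to $\R^a$ form a centre on $S$, with zero set $C$ and blowing-up $\tilde S$.

\begin{prop}\label{prop:pushout}
Let $K$ be a non-empty $G$-complex and $W$ a closed free $G$-manifold. Let $\alpha_0,\alpha_1:W\times S\to K$ be $G$-maps which coincide near $W\times C$ and become $G$-homotopic on $W\times\tilde S$. Assume that the spaces $K_i=K\cup_{\alpha_i}(W\times D)$ are simply connected.

Then, for all large $N$, there are thickenings $P_i\subset S^{N-1}$ of $K_i$ whose defining functions are blow-isotopic on $S^{N-1}/G$. The blow-isotopy is constant near some point of $\partial P_0$ lying outside its centre.
\end{prop}
\begin{proof}
Replace $K$ by a region $Y=\{\varphi_Y\le0\}$ with non-empty boundary in a sphere $S_1\subset\R^{n_1}$. Embed $W\times D$ equivariantly in a sphere $S_2$. Let $A=\{\varphi_A\le0\}$ be a tubular neighbourhood of $W\times S$. Let $B=\{\varphi_B\le0\}$ be a regular neighbourhood of $W\times D$ containing $A$ in its interior.

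We extend the $y^i$ near $A$ by the tubular retraction, and then to an invariant centre on $S_2$ on whose strata $\varphi_B$ is regular. The function $\varphi_A$ is regular on these strata as well. The same retraction, a smoothing and a cut-off turn the given homotopy into equivariant maps $\alpha_\lambda:\tilde S_2\to\R^{n_1}$ which send the preimage of $A$ into the interior of $Y$. For $\lambda=0,1$ they come from maps on $S_2$ which coincide near the centre. Put
$$T_\lambda(x,x')=\varphi_A(x')+\rho\,|x-\alpha_\lambda(x')|^2\qquad\text{on }S_1\times\tilde S_2.$$
For large $\rho$, the inequality $T_\lambda\le0$ forces $x$ to be close to $\alpha_\lambda(x')$, and
\begin{equation}\label{eq:nested}
T_\lambda(x,x')\le0\ \Longrightarrow\ \varphi_Y(x)<0\ \text{ and }\ \varphi_B(x')<0.
\end{equation}
The function $T_\lambda$ is regular on every stratum. Indeed, at a zero, either its derivative in $x$ is non-zero, or $x=\alpha_\lambda(x')$ and $\mathrm dT_\lambda=\mathrm d\varphi_A$.

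On the sphere $S_1*S_2$ we use the join coordinates $(x,x',s)$, with $S_1$ at $s=0$ and $S_2$ at $s=1$. Let $\mu$ be equal to $1$ on $[0,\frac15]$ and to $0$ on $[\frac25,1]$, with negative derivative in between. Define
$$\psi_\lambda=\mu(s)\varphi_Y+\mu(1-s)\varphi_B+\big(1-\mu(s)-\mu(1-s)\big)T_\lambda.$$
At a zero where two of the three coefficients are non-zero, $\partial\psi_\lambda/\partial s\neq0$ by \eqref{eq:nested}. At the other zeros we use the regularity of $\varphi_Y$, $\varphi_B$ or $T_\lambda$. We take the centre $y^i(x')$ near $\frac15\le s\le\frac45$. We extend it by general position to the two ends, where $\psi_\lambda$ does not depend on $\lambda$, so that it misses a chosen point of $\partial Y\subset S_1$. Then $\psi_\lambda$ is a blow-isotopy.

Let $i\in\{0,1\}$. By \eqref{eq:nested}, the part $s\le\frac12$ of $\{\psi_i\le0\}$ deformation retracts onto $Y$ by decreasing $s$. Likewise the part $s\ge\frac12$ deformation retracts onto $B$. Their intersection $\{T_i\le0\}$ deformation retracts onto the graph of $\alpha_i$ over $A$. So $\{\psi_i\le0\}$ is $G$-homotopy equivalent to $K_i$.

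To obtain thickenings, embed $(S_1*S_2)\times D^l$ as a tubular neighbourhood in $S^{N-1}$. Replace $\psi_\lambda$ by $\psi_\lambda+\rho'|v|^2$ with $\rho'$ large, extended by a positive function. Extend the centre independently of $v$ on the tube, and by general position elsewhere. We conclude by Remark \ref{rem:pos}.
\end{proof}

\section{Changing attaching maps}
\subsection{The spectrum of a Milnor fibre}
We work with spectra endowed with an action of $G$, an equivalence being an equivariant map which is an equivalence of underlying spectra. We denote by $\Sp$ the sphere spectrum, by $H$ the mod $2$ Eilenberg--MacLane spectrum, and by $\sigma$ the line on which $G$ acts by multiplication. We omit $\Sigma^\infty$, and we identify $H\wedge X$ with a complex of $\Lambda$-modules.

\begin{defn}
A spectrum is \emph{free} if it is built from finitely many cells $\Sigma^iG_+$. A \emph{marked spectrum} is a spectrum $X$ with a map $\eta:\Sp\to X$ whose cone is free. For a $G$-complex $K$, we let $X(K)=\cone(K_+\to\Sp)$, with its obvious marking.
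\end{defn}

We have $X(K*K')=X(K)\wedge X(K')$ and $X(S^{k-1})=S^{k\sigma}$. The suspension $\Sigma^{k\sigma}X$ is marked as a smash product. If $U$ is free, $X\vee U$ is marked through $X$. For a form, $H\wedge X(K_f)=\Sigma\,\CC(f)$.

\begin{rem}\label{rem:freud}
Let $K$ be $r$-connected. By Freudenthal's theorem, the equivariant map from $K$ to the homotopy fibre of $\Omega^\infty\Sigma^\infty K_+\to\Omega^\infty\Sp$ over the unit is $(2r+1)$-connected. Let $A$ be a $G$-complex of dimension at most $2r$. It follows that the $G$-homotopy classes of maps $A\to K$ are the classes of stable maps $A_+\to K_+$ over $\Sp$. If there are any, they form a torsor under $[A_+,\Sigma^{-1}X(K)]^G$.
\end{rem}

We say that $K$ \emph{realizes $X$ at level $k$} if $X(K)\simeq\Sigma^{k\sigma}X$ as marked spectra, if $K$ is $\lceil3k/4\rceil$-connected and if $\dim K\le5k/4$.

\begin{lemma}\label{lem:real}
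For all large $k$, a marked spectrum has a realization at level $k$. This realization is unique up to $G$-homotopy equivalence.
\end{lemma}
\begin{proof}
The spectrum $\Sp$ is realized by $S^{k-1}$. Suppose that $K$ realizes $Y$ and that $X$ is the cone of a map $\Sigma^iG_+\to Y$. For large $k$, this map gives an element of $\pi_{k+i-1}(\Sigma^{-1}X(K))=\pi_{k+i-1}(K)$. Attaching a free cell along it realizes $X$. So existence follows by induction on the number of cells.

If $K$ and $K'$ are two realizations, there is an equivalence $K_+\to K'_+$ over $\Sp$. By Remark \ref{rem:freud} it comes from a $G$-map $K\to K'$, and this map is a $G$-homotopy equivalence by Whitehead's theorem.
\end{proof}

\subsection{Blowings-up kill the kernel of the Hurewicz map}
The blowing-up of the origin in $\R^a$ induces a map $\pi:\PP^a\to S^a$ between the one-point compactifications.

\begin{lemma}\label{lem:kill}
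Let $\mathcal E$ be a finite spectrum, without group action, and let $\delta\in\pi_0\mathcal E$ have zero image in $H_0(\mathcal E)$. Then there are $a$ and $j$ such that the map $\delta\wedge\pi^{\wedge j}:(\PP^a)^{\wedge j}\to\Sigma^{aj}\mathcal E$ is null.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the Steenrod algebra, and choose $t\geq0$ such that $H^*(\mathcal E)$ vanishes below degree $-t$. All the modules $\mathcal M$ considered here vanish below this degree. By Adams' vanishing theorem \cite{Ada66}, there is $s_0\ge1$, depending only on $t$, such that $\operatorname{Ext}^{s,s}_{\mathcal A}(\mathcal M,\F)=0$ for $s\ge s_0$ whenever $\mathcal M$ is free over the exterior algebra on $Sq^1$.

Let $\mathcal B\subset\mathcal A$ be a finite sub-Hopf algebra containing all the elements of degree at most $s_0+t+1$. The bar resolution shows that
$$\operatorname{Ext}^{s,s}_{\mathcal A}(\mathcal M,\F)=\operatorname{Ext}^{s,s}_{\mathcal B}(\mathcal M,\F)\qquad\text{for }s\le s_0.$$
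Let $e$ be the top degree of $\mathcal B$. Choose $a>e$ such that $a+2$ is a power of $2$.

Let $R$ be the $a$-fold suspension of the Spanier--Whitehead dual of $\PP^a$, and let $\iota:\Sp\to R$ be dual to $\pi$. We must show that $\delta$ dies in $\pi_0(\mathcal E\wedge R^{\wedge j})$. By Atiyah duality, $R$ is the Thom spectrum of $(a+1)(1-L)$ over $\PP^{a-1}$, where $L$ is the tautological bundle. The total Stiefel--Whitney class of this virtual bundle is $(1+x)^{-(a+1)}=1+x$. Hence $H^*(R)\cong\tilde H^{*+1}(\PP^a)$ as $\mathcal A$-modules.

The operations of degree at most $e$ act independently on the class $x_1\cdots x_e$ \cite[Chapter I, \S3]{SE62}. So the bottom class of $H^*(R^{\wedge e})$ generates a free $\mathcal B$-module. This submodule is a direct summand, because $\mathcal B$ is self-injective. Therefore the map $\mathcal M\otimes H^*(R^{\wedge e})\to\mathcal M$ induced by $\iota^{\wedge e}$ factors through the free $\mathcal B$-module $\mathcal M\otimes\mathcal B$. It induces zero on $\operatorname{Ext}^{s,s}$ for $1\le s\le s_0$. In other words, smashing with $\iota^{\wedge e}$ strictly raises the Adams filtration of any element of $\pi_0$ whose filtration lies in this range.

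The filtration of $\delta$ is at least $1$. So, for $j=es_0$, its image in $\pi_0(\mathcal E\wedge R^{\wedge j})$ has filtration at least $s_0$. As $a$ is even, the cohomology of this spectrum is free over the exterior algebra on $Sq^1$, and its homotopy groups are finite $2$-groups. The vanishing theorem shows that the image is zero.
\end{proof}

\subsection{Moves}
\begin{defn}
Let $A$ be free, let $Y$ be free or marked, and let $\gamma_0,\gamma_1:A\to Y$ induce the same morphism $H\wedge A\to H\wedge Y$ in the derived category of $\Lambda$. We say that $\cone(\gamma_0)$ and $\cone(\gamma_1)$ differ by a \emph{move}. We denote by $\approx$ the equivalence relation generated by moves and equivalences, on free spectra and on marked spectra.
\end{defn}

This relation is compatible with wedge sums, and it preserves the isomorphism class of $H\wedge X$.

\begin{prop}\label{prop:moves}
Let $X\approx X'$ be marked spectra. For all large $k$, and then for all large $N$, any two thickenings in $S^{N-1}$ of their realizations at level $k$ are joined by a finite chain of thickenings, in which consecutive terms are either isotopic or related as in Proposition \ref{prop:pushout}.
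\end{prop}
\begin{proof}
By Lemmas \ref{lem:thick} and \ref{lem:real}, it is enough to treat one move. The spectrum $\mathcal E$ of equivariant maps from $A$ to $Y$ is finite. Since $A$ is free, $H\wedge\mathcal E$ is the spectrum of equivariant maps from $A$ to $H\wedge Y$. So Lemma \ref{lem:kill} applies to $\delta=\gamma_1-\gamma_0$ and provides $a$ and $j$. Put $c=aj$.

Let $K'$ realize $\Sp\vee\Sigma^{-c}A$ at some level $k_0$. Then $\Sigma^{k_0\sigma-1-c}A$ is a wedge summand of $K'_+$. Let $W$ be the double of a region having the $G$-homotopy type of $K'$. It retracts onto this region, so the same spectrum is a summand of $W_+$, with a free complement. We may replace $A$, $Y$, $\gamma_i$ by $A\vee A'$, $Y\vee A'$, $\gamma_i\vee\id$ without changing the cones or the choice of $a$ and $j$. So we assume that
$$\Sigma^{k_0\sigma-1-c}A=W_+.$$

Let $k=k_0+q$ be large and let $K$ realize $Y$ at level $k$. As $K$ is highly connected, there is a $G$-map $W\to K$. Let $\alpha:W\times S\to K$ be its composite with the projection, where $S$ is the sphere of Proposition \ref{prop:pushout}. Identify the northern hemisphere of $S$ with $\R^q\times\R^c$ by central projection. Choose in it a small invariant disc $O$ whose closure misses $C$. Collapsing the complement of $O$ gives the classes
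$$(W\times S)_+\longrightarrow W_+\wedge S^{q\sigma}\wedge S^c=\Sigma^{k\sigma-1}A\xrightarrow{\ \gamma_i\ }\Sigma^{k\sigma-1}Y=\Sigma^{-1}X(K).$$
Let $\alpha_i:W\times S\to K$ be the translate of $\alpha$ by this class, in the sense of Remark \ref{rem:freud}.

The two classes vanish outside $W\times O$, so we may assume that $\alpha_0=\alpha_1=\alpha$ there. The collapse onto $O$ is $G$-homotopic to the collapse onto the whole northern hemisphere. The pull-back of the latter to $\tilde S$ factors through
$$\id\wedge\pi^{\wedge j}:S^{q\sigma}\wedge(\PP^a)^{\wedge j}\longrightarrow S^{q\sigma}\wedge S^c.$$
Hence the two classes agree on $W\times\tilde S$, and $\alpha_0,\alpha_1$ are $G$-homotopic there.

The fibre of $(W\times S)_+\to(W\times D)_+$ is $\Sigma^{k\sigma-1}A$, and $\alpha_i$ restricts to $\gamma_i$ on it. So $K\cup_{\alpha_i}(W\times D)$ realizes $\cone(\gamma_i)$ at level $k$. The bounds on dimension and connectivity hold because the new cells have dimension $k+O(1)$. We conclude by Proposition \ref{prop:pushout}.
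\end{proof}

\section{Normal forms}
\begin{lemma}\label{lem:spheres}
For the trivial group, every finite spectrum is related by $\approx$ to a wedge of spheres.
\end{lemma}
\begin{proof}
We use induction on the number of cells of the spectrum $U$. Let $i$ be the top dimension. After a change of bases, the integral cellular differential in degree $i$ is diagonal. Pick an $i$-cell.

If its boundary is even, its attaching map vanishes mod $2$, and a move splits off a sphere. Otherwise its boundary is an odd multiple of an $(i-1)$-cell. The remaining cells form a subspectrum $U_1$, and the quotient is the cone of a self-map of odd degree of $S^{i-1}$. This quotient has no homology mod $2$, so a move splits it off. A second move changes the degree to $1$. Thus $U\approx U_1$.
\end{proof}

In the rest of this section $G$ has order $2$, so that $\Lambda=\F[\varepsilon]/(\varepsilon^2)$. For integers $i\le j$, the \emph{bar}
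$$b[i,j]=\Sigma^{-1}\cone\big(S^{i\sigma}\to S^{(j+1)\sigma}\big)$$
has one free cell in each dimension from $i$ to $j$. Its \emph{length} is $j-i+1$. Its chain complex is $\Lambda\xrightarrow{\varepsilon}\cdots\xrightarrow{\varepsilon}\Lambda$, and its quotient by the bottom cell is $b[i+1,j]$, which is $0$ if $i=j$.

\begin{rem}\label{rem:koszul}
By Koszul duality \cite{BGG78}, a complex of $\Lambda$-modules with finite total homology is determined by the graded module $\operatorname{Ext}^*_\Lambda(-,\F)$ over $\operatorname{Ext}^*_\Lambda(\F,\F)=\F[w]$. It is therefore a direct sum of bars and of shifts of $\F$, in a unique way.

So the isomorphism classes embed in a ring $\mathcal R$, with product $\otimes_{\F}$, which is free over $\mathbb Z[u,u^{-1}]$ with basis $1,b_1,b_2,\dots$ Here $u$ is the shift, and $b_\ell$ is the class of $b[0,\ell-1]=S^{\ell-1}_+$. The Gysin sequence gives
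\begin{equation}\label{eq:tensor}
b_\ell\,b_m=(1+u^{m-1})\,b_\ell\qquad\text{for }\ell\le m.
\end{equation}
If $U$ is free, $H\wedge U$ is a sum of bars, and we denote by $U^\st$ the corresponding wedge of bars. If $X$ is marked, $H\wedge X$ contains exactly one shift of $\F$, because $\eta$ becomes an isomorphism when $w$ is inverted.
\end{rem}

\begin{lemma}\label{lem:cat}
Let $U$ be free, and assume that its bars have length at most $\ell$, where $\ell\ge2$. Then $U\vee C\approx U^\st\vee C$ for some wedge $C$ of bars of length less than $\ell$.
\end{lemma}
\begin{proof}
Let $i$ be the lowest dimension of a cell of $U$. We will find an $i$-cell $e:\Sigma^iG_+\to U$ and a relation
\begin{equation}\label{eq:step}
U\vee b'\approx b\vee U/e,
\end{equation}
in which $b$ and $b'$ are bars or $0$, and $b'$ has length less than $\ell$. The lemma then follows by induction on the number of cells, since $b\vee(U/e)^\st=U^\st\vee b'$.

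If $H_i(U)=0$, any $i$-cell $e$ vanishes on chains. So $U/e\approx U\vee b[i+1,i+1]$.

Otherwise, choose $e$ with class outside $\varepsilon H_i(U)$. Decompose $H\wedge U$ into bars. They all begin in degree at least $i$. Let $b=b[i,j]$ be a shortest bar for which the component of $e$ generates $H_i(b)\neq0$, and let $e'$ be its bottom cell. After multiplication by a unit of $\Lambda$, the projection $H\wedge U\to H\wedge b$ sends $e$ to $e'$.

There is also a morphism $H\wedge b\to H\wedge U$ sending $e'$ to $e$. This is clear if $i=j$. If $i<j$, a non-zero component of $e$ is either the bottom class of some $b[i,j']$ with $j'\ge j$, or the element $\varepsilon$ of some $b[i,i]$. We use the inclusion in the first case, and the multiplication by $\varepsilon$ in degree $i$ in the second.

Put $b'=b/e'$. The spectrum obtained by gluing $U$ and $b$ along $e$ and $e'$ is the cone of each of the two composites
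$$\Sigma^{-1}b'\to\Sigma^iG_+\xrightarrow{\ e\ }U,\qquad\Sigma^{-1}(U/e)\to\Sigma^iG_+\xrightarrow{\ e'\ }b.$$
On chains, $e$ factors through $e'$ and $e'$ factors through $e$. So both composites vanish on chains, and two moves give \eqref{eq:step}.
\end{proof}

The auxiliary summand $C$ cannot be added to a given singularity. We now show that a smash product, which corresponds to a Thom--Sebastiani sum, supplies it.

\begin{prop}\label{prop:normal}
Let $X,X'$ be marked spectra with $H\wedge X\simeq H\wedge X'$. Then $X\wedge B\approx X'\wedge B$ for some marked spectrum $B$.
\end{prop}
\begin{proof}
Write $H\wedge X$ as the sum of $\Sigma^e\F$ and of bars. The component of $\eta$ in $\Sigma^e\F$ is non-zero, so it is $w^e$. Suspending by $k\sigma$ multiplies $\eta$ by $w^k$, which kills the other components when $k$ is large. The same holds for $X'$. As $S^{k\sigma}$ may be included in $B$, we assume that the isomorphism $H\wedge X\simeq H\wedge X'$ respects the markings.

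Gluing $X$ and $X'$ along $\Sp$ gives, exactly as for \eqref{eq:step},
$$X\vee X'/\Sp\approx X'\vee X/\Sp.$$
The free spectra $X/\Sp$ and $X'/\Sp$ have the same bars. By Lemma \ref{lem:cat}, there is a wedge of bars $C_0$ such that
\begin{equation}\label{eq:add}
X\vee C_0\approx X'\vee C_0.
\end{equation}

We claim that for every wedge of bars $C$ there is a free spectrum $U$ such that
$$X\wedge U\approx(X\wedge U)^\st\approx X'\wedge U$$
and such that $C$ is a summand of $(X\wedge U)^\st$. We use induction on the maximal length $\ell$ of a bar of $C$. Put $U_1=\Sigma^{-e}C$. By \eqref{eq:tensor}, the wedge $(X\wedge U_1)^\st=(X'\wedge U_1)^\st$ contains $C$, and its bars have length at most $\ell$.

If $\ell=1$, the spectra $X\wedge U_1$ and $X'\wedge U_1$ are induced from the trivial group. We apply $G_+\wedge-$ to Lemma \ref{lem:spheres} and take $U=U_1$. If $\ell\ge2$, Lemma \ref{lem:cat} gives a wedge $C_1$ of shorter bars which serves for both $X\wedge U_1$ and $X'\wedge U_1$. Let $U_2$ be given by the induction hypothesis for $C_1$. Then $U=U_1\vee U_2$ is suitable. This proves the claim.

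Apply the claim to $C_0$, and put $B=\Sp\vee U$ and $T=(X\wedge U)^\st$. By \eqref{eq:add},
$$X\wedge B=X\vee(X\wedge U)\approx X\vee T\approx X'\vee T\approx X'\vee(X'\wedge U)=X'\wedge B.\qedhere$$
\end{proof}

\section{The zeta function and the Milnor fibre}
We use the following results of \cite{Cam17}. The zeta function $Z_f$ is an invariant of the arc-analytic equivalence (Theorem 7.11). It carries the same information as the modified zeta function $\tilde Z_f$ (Corollary 6.14). The coefficients of $\tilde Z_{f\oplus g}$ are the opposites of the convolution products of those of $\tilde Z_f$ and $\tilde Z_g$ (Theorem 6.15).

Denote by $\mathfrak a(f)$ the coefficient of degree $d$ of $\tilde Z_f$. If $p\nmid d$, then $\mathfrak a(z^p)=-\mathbb L^{-\lfloor d/p\rfloor}$ by \cite[Example 6.10]{Cam17}. Thus
\begin{equation}\label{eq:conv}
\mathfrak a(f\oplus h)=-\mathfrak a(f)*\mathfrak a(h),\qquad\mathfrak a(f\oplus z^p)=\mathbb L^{-\lfloor d/p\rfloor}\,\mathfrak a(f).
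\end{equation}
For a form $f$ in $n$ variables and an arc $\gamma$ at the origin, we have $f(\gamma(t))\equiv f(\gamma'(0))t^d$ modulo $t^{d+1}$. So $\mathfrak a(f)=\big([f\ne0]-[f=0]\cdot\mathbf 1\big)\mathbb L^{-n}$. The forgetful morphism followed by the virtual Poincar\'e polynomial $\beta$ sends this class to
$$1-u^{1-n}\big(1+(u-1)\beta(V_f)\big).$$
As $V_f$ is compact and non-singular, $n$ and $\mathfrak a(f)$ determine its Betti numbers.

\begin{prop}\label{prop:zeta}
Let $f$ and $g$ be forms in $n$ variables. If $\mathfrak a(f)=\mathfrak a(g)$, then $\CC(f)\simeq\CC(g)$.
\end{prop}
\begin{proof}
By \eqref{eq:conv}, the manifolds $V_{f\oplus h}$ and $V_{g\oplus h}$ have the same Betti numbers for every form $h$.

Let $d$ be odd, and take $h=h_{3,l}$ with $l$ large. By Lemma \ref{lem:odd}, $V_{f\oplus h}\cong\PP^{N-2}\#\partial P$ with $P\simeq\Sigma^4K_f$. By Lefschetz duality, $H_i(\partial P)=H_i(P)$ for $i\le n+3$. So $K_f$ and $K_g$ have the same Betti numbers, as required.

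Let $d$ be even, and put $X=X(K_f)$ and $X'=X(K_g)$. Replacing $h$ by $h\oplus|v|^d$ and using Remark \ref{rem:pos}, we see that $K_{f\oplus h}/G$ and $K_{g\oplus h}/G$ have the same Betti numbers for every $h$. Let $U$ be a bar or $0$. By Lemmas \ref{lem:real} and \ref{lem:forms}, we may choose $h$ such that $K_h$ realizes $\Sp\vee U$ at a large level $k$. Then
$$(K_{f\oplus h})_+\simeq(K_f*S^{k-1})_+\vee\Sigma^{k\sigma-1}(X\wedge U).$$
Comparing with the case $U=0$, we find that the orbit spectra of $X\wedge U$ and $X'\wedge U$ have the same Poincar\'e polynomial.

This polynomial is computed by the $\mathbb Z[u,u^{-1}]$-linear map $\Pi$ with $\Pi(b_\ell)=[\ell]=1+u+\dots+u^{\ell-1}$. Let $\xi=c_0+\sum_{m=1}^rc_mb_m$ be the difference of the classes of $H\wedge X$ and $H\wedge X'$ in $\mathcal R$. We have shown that $\Pi(\xi b_\ell)=0$ for every $\ell\geq1$. For $\ell\ge r$, by \eqref{eq:tensor}, this reads
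$$c_0[\ell]+(1+u^{\ell-1})\sum_{m=1}^rc_m[m]=0.$$
The fractions $[\ell]/(1+u^{\ell-1})$ are pairwise distinct, since they equal $\ell/2$ at $u=1$. So $c_0=0$ and $\sum c_m[m]=0$. If $r\le1$, we are done. If $r\ge2$, the equation for $\ell=r-1$ becomes
$$c_r\big([r-1](1+u^{r-1})-[r](1+u^{r-2})\big)=0,$$
so that $c_r=0$. By induction, $\xi=0$.
\end{proof}

\section{Classification of homogeneous polynomials}
\begin{thm}\label{thm:main}
Let $f,g\in\R[x_1,\dots,x_n]$ be homogeneous of degree $d\ge3$, with an isolated singularity at the origin of $\R^n$. Let $p$ be an odd positive integer which does not divide $d$. The following are equivalent.
\begin{enumerate}[label=(\arabic*),nosep]
\item For some non-acyclic form $h$, the germs $f\oplus h\oplus z^p$ and $g\oplus h\oplus z^p$ are arc-analytically equivalent.
\item For some non-acyclic form $h$, these two germs have the same motivic zeta function.
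\item The complexes $\CC(f)$ and $\CC(g)$ are isomorphic in the derived category of $\F[G]$.
\end{enumerate}
\end{thm}

By the convolution formula, $Z_f=Z_g$ implies (2). We obtain the stable converse to the invariance of the zeta function.

\begin{cor}
If $Z_f=Z_g$, then $f\oplus h\oplus z^p$ and $g\oplus h\oplus z^p$ are arc-analytically equivalent for some non-acyclic form $h$.
\end{cor}

\begin{eg}
For $d$ odd, condition (3) says that the two Milnor fibres have the same Betti numbers mod $2$. The same is true for $d$ even if $f$ and $g$ are positive definite on a hyperplane, because each Milnor fibre then consists of two halves exchanged by $G$.

For $n=3$ and $d$ odd, the stable type of $f$ is therefore given by the number of ovals of the curve $V_f$. For $n=3$, $d$ even and $f$ positive outside all the ovals, it is given by the numbers of even and of odd ovals.
\end{eg}

\begin{rem}
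The summand $z^p$ cannot be omitted. Let $d$ be even. By Lemma \ref{lem:forms} and Remark \ref{rem:pos}, there are forms in the same number of variables with $K_f\simeq G$ and $K_g\simeq G\times Q$, where $Q$ is a mod $3$ Moore space. They satisfy (3). For any form $h$, the reduced Euler characteristic of $K_h$ is odd, so $K_h$ is not acyclic mod $3$. By Lemma \ref{lem:join}, $f\oplus h$ and $g\oplus h$ are not even topologically equivalent.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) is \cite[Theorem 7.11]{Cam17}.

\emph{(2)$\Rightarrow$(3).} By \eqref{eq:conv} we have $\mathfrak a(f\oplus h)=\mathfrak a(g\oplus h)$. Proposition \ref{prop:zeta} and Lemma \ref{lem:join} give
$$\CC(f)\otimes\CC(h)\simeq\CC(g)\otimes\CC(h).$$
For $d$ odd, we cancel the non-zero Poincar\'e polynomial of $\CC(h)$.

For $d$ even, the class of $\CC(h)$ in $\mathcal R$ is $u^e+\sum q_mb_m$, where the $q_m$ have non-negative coefficients. Suppose that it annihilates $\xi=c_0+\sum_{m=1}^rc_mb_m$. The coefficient of $1$ gives $c_0=0$. By \eqref{eq:tensor}, the coefficient of $b_r$ then gives
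$$c_r\Big(u^e+\sum_{m\ge r}q_m(1+u^{m-1})\Big)=0,$$
so that $c_r=0$. By induction $\xi=0$. So we may cancel $\CC(h)$ again.

\emph{(3)$\Rightarrow$(1) for $d$ even.} By Proposition \ref{prop:normal}, $X(K_f)\wedge B\approx X(K_g)\wedge B$ for some marked spectrum $B$. Let $k$ be large, and choose a form $h'$ such that $K_{h'}$ realizes $B$ at level $k$. The construction of Lemma \ref{lem:real} gives a model of $K_{h'}$ of dimension $k+O(1)$. So, by Lemma \ref{lem:join}, $K_{f\oplus h'}$ and $K_{g\oplus h'}$ are $G$-homotopy equivalent to realizations of these two products.

Put $h=h'\oplus|v|^d$ with $v\in\R^l$ and $l$ large. By Remark \ref{rem:pos}, the regions $K_{f\oplus h}$ and $K_{g\oplus h}$ are thickenings of the realizations. By Proposition \ref{prop:moves}, the sections $f\oplus h$ and $g\oplus h$ are joined by a chain of blow-isotopies on the projective space. Theorem \ref{thm:blow} gives (1).

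\emph{(3)$\Rightarrow$(1) for $d$ odd.} The sets $K_f$ and $K_g$ are non-empty, so the markings are null. By Lemma \ref{lem:spheres}, $X(K_f)\approx X(K_g)$. Take $h=h_{k,l}$, with $k$ large and then $l$ large. By Lemma \ref{lem:odd}, the sections $f\oplus h$ and $g\oplus h$ are isotopic to $\varphi_P$ and $\varphi_{P'}$, where $P$ and $P'$ are flat thickenings of the realizations of $X(K_f)$ and $X(K_g)$ at level $k+1$. Proposition \ref{prop:moves} joins $P$ to $P'$ by a chain in the sphere. It remains to transfer this chain to the projective space.

Each blow-isotopy of the chain is constant near a boundary point lying outside its centre. We move this point to $\infty$, straighten the boundary near it, and make the maps $y^i$ constant near it. We get a blow-isotopy on $\PP^{N-1}$ between the sections attached to two flat regions.

The remaining steps are isotopies $P_t$ between flat regions with connected boundaries. Choose a path of points $x_t\in\partial P_t$ with $x_0=x_1=\infty$. Choose rotations, starting from the identity, which bring $x_t$ and its outer normal to $\infty$ and the normal of the fixed half-space. The last rotation lies in the connected group $SO(N-2)$, so we may assume that it is the identity. After straightening near $\infty$, we get an isotopy through flat regions, hence an isotopy of sections on $\PP^{N-1}$. Theorem \ref{thm:blow} gives (1).
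\end{proof}

We end by showing that there is no such classification before stabilization. Here the degree is allowed to vary.

\begin{prop}\label{prop:undec}
Fix $n\ge7$. No algorithm decides whether two homogeneous polynomials of $\mathbb Q[x_1,\dots,x_n]$, of the same even degree and with isolated singularities, are arc-analytically equivalent.
\end{prop}
\begin{proof}
Given a finite presentation of a group $\Gamma$, build a connected simplicial $2$-complex $Q$ with fundamental group $\Gamma$. Let $Q'$ be a wedge of $\dim H_2(Q)$ two-spheres. If $\Gamma$ is trivial, then $Q\simeq Q'$.

We look for a rational homogeneous polynomial $f$ of even degree, with an isolated singularity and positive definite on $x_n=0$, with the following property. The compact manifold $P=\{f\le0,\,x_n=1\}$ is homotopy equivalent to $Q$, its boundary is connected, and $\pi_1(\partial P)\to\pi_1(P)$ is bijective. Such an $f$ exists, by approximation of a regular neighbourhood of $Q$ in $\R^{n-1}$. Semialgebraic sets can be triangulated effectively, and the required conditions have finite certificates. So an exhaustive search finds $f$. In the same way we find $g$ and $P'$ for $Q'$. We equalize the degrees by multiplying by a power of $|x|^2$.

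If $\Gamma$ is trivial, $P$ and $P'$ are isotopic in $\R^{n-1}\cup\{\infty\}$ by Lemma \ref{lem:thick} for the trivial group. Their complements are connected, so they are isotopic in $\R^{n-1}$. Lemma \ref{lem:triv}, applied to the blowing-up of the origin, shows that $f$ and $g$ are arc-analytically equivalent.

If $\Gamma$ is not trivial, the components of the cone $\{f<0\}$ are not simply connected, whereas those of $\{g<0\}$ are. So the germs are not topologically equivalent. An algorithm as in the statement would thus decide the triviality of $\Gamma$, contrary to the Adian--Rabin theorem \cite{Rab58}.
\end{proof}

\end{document}
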